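\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{nremark}{Notational Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Square Root Decay for Free Multiplicative Convolution on the Positive Line}
\author{Claude}
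\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ji states that the free multiplicative convolution of two Jacobi measures on $(0,\infty)$ with exponents in $(-1,1)$ is supported on one interval, with a density that is positive inside and vanishes as a square root at both ends. We give a short proof, under weaker hypotheses, from a covariance identity and the Cauchy--Schwarz inequality. No result on the boundary behavior of the subordination functions is used. The same identity yields the absence of a singular continuous part and the bound $C/x$ for the density, the latter without assumptions at zero or infinity.
\end{abstract}

\section{Introduction}

The free multiplicative convolution $\mu_1\boxtimes\mu_2$, defined by Voiculescu in \cite{Voiculescu1987}, is the law of $x^{1/2}yx^{1/2}$ for free positive variables $x$ and $y$ with laws $\mu_1$ and $\mu_2$. By \cite{Voiculescu1991}, it describes the limiting spectrum of a product of two large positive matrices in generic position. Its density is rarely explicit, so one looks for qualitative information: where it is positive, and how it vanishes. The purpose of this note is to answer these two questions by elementary means when both measures are supported on an interval.

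The usual tool is analytic subordination \cite{Voiculescu1993,Biane1998,BB2007}. Belinschi studied the boundary values of the subordination functions and deduced the basic regularity properties of free convolutions \cite{Belinschi2006,Belinschi2008,Belinschi2014}. Building on his work, Bao, Erd\H{o}s, and Schnelli \cite{BES} proved that the free additive convolution of two Jacobi measures with exponents in $(-1,1)$ is a Jacobi measure with exponents $1/2$. Ji \cite[Theorem 3.3]{Ji} proved the multiplicative counterpart, which is our subject. In the same paper he showed that $\mu_1\boxtimes\mu_2$ has no singular continuous part and gave conditions under which its density is continuous and bounded by $C/x$.

Several extensions have appeared since. Additive convolutions of multi-cut measures were treated in \cite{MS,Moreillon}. Regularity was studied on the unit circle in \cite{BBHcircle}, and for one factor on the whole real line in \cite{AHK}; see also \cite[Appendix D.3]{ZJVM} for the spectral edge in that setting. Belinschi, Bercovici, and Ho \cite{BBHsupport} proved that the convolution of any two measures with connected supports has connected support. Their result does not address interior zeros of the density or its decay at the edges. For the full statement, the proof in \cite{Ji} is the only one we know.

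That proof starts from Belinschi's continuous extension of the subordination functions, and uses the theorems of Lindel\"of, Privalov, and Julia--Carath\'eodory to obtain a bounded continuous density. It continues with Nevanlinna representations of four auxiliary functions, a case analysis of power law integrals, and an exact characterization of the edges. None of these is needed here. Apart from textbook analysis, we use only the existence of the subordination functions in the open upper half-plane.

The argument runs as follows. Subordination says that two bounded random variables $Y_1$ and $Y_2$ have the same mean $\gamma=1+zm_{\mu_1\boxtimes\mu_2}(z)$, where $m$ is the Stieltjes transform. An algebraic identity (Lemma~\ref{lem:identity}) compares two solutions of the subordination equations through covariances. Comparing a solution with its conjugate gives
\begin{equation}\label{eq:intro}
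\Var Y_1\cdot\Var Y_2\le|\gamma(\gamma-1)|^2 .
\end{equation}
This inequality bounds $\gamma$ and keeps the subordination functions away from the supports. Comparing two solutions with the same real $z$ shows that $\gamma$ is continuous up to the real line. Finally, each boundary point of the set where the density is positive is a critical value of one explicit real function. By Cauchy--Schwarz, this function has at most two critical points, and they are nondegenerate.

Several of these ideas have earlier sources. Inequality \eqref{eq:intro} is equivalent to \cite[Lemma 5.3]{Ji} and has an additive version in \cite{BES}; its interpretation through variances is found in \cite{Lehner,BBHsupport}. The overall plan, a stability bound followed by a monotonicity argument for the edges, is that of \cite{BES,Ji}. Subtracting two copies of a self-consistent equation, and reading the edges off the critical points of an inverse function, are classical in random matrix theory; see \cite{SC}. The inequality for atoms reached in the proof of Theorem~\ref{thm:lebesgue} is the one obtained from Julia--Carath\'eodory derivatives in \cite{Belinschi2008,Ji,BBHcircle}. Our contribution is to derive the boundary theory from the covariance identity and to replace the remaining estimates by Fatou's lemma and Cauchy--Schwarz.

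Section~\ref{sec:prelim} contains the identity. Section~\ref{sec:results} states the results, numbered as their counterparts in \cite{Ji}, and proves the first one. Section~\ref{sec:bound} proves Theorem~\ref{thm:bound} and is not used afterwards. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}.

\begin{nremark}
We write $\R_+=[0,\infty)$, $\C_+=\{z:\im z>0\}$, and $\wh\C=\C\cup\{\infty\}$. Throughout, $\mu_1$ and $\mu_2$ are probability measures on $\R_+$ that are nondegenerate (not point masses), $\rho=\mu_1\boxtimes\mu_2$, and $X_j$ is a classical random variable with law $\mu_j$. The index $j$ ranges over $\{1,2\}$. For a complex random variable, $\Var Y=\E|Y|^2-|\E Y|^2$.
\end{nremark}

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
For a probability measure $\mu\ne\delta_0$ on $\R_+$ and $\omega\in\C\setminus\supp\mu$, let
\[
m_\mu(\omega)=\int\frac{\dd\mu(x)}{x-\omega},\qquad
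g_\mu(\omega)=\int\frac{x}{x-\omega}\,\dd\mu(x)=1+\omega m_\mu(\omega).
\]
We abbreviate $g_j=g_{\mu_j}$ and $g=g_\rho$. For $x\in\R_+$, let $f(x)$ be the nontangential limit of $\pi^{-1}\im m_\rho$ at $x$ if it exists, and $0$ otherwise.
\end{definition}

Note that
\begin{equation}\label{eq:img}
\im g_\mu(\omega)=\im\omega\int\frac{x\,\dd\mu(x)}{|x-\omega|^2},\qquad
g_\mu'(\omega)=\int\frac{x\,\dd\mu(x)}{(x-\omega)^2}.
\end{equation}
By Stieltjes inversion, $f$ is a density of the absolutely continuous part of $\rho$. If $g|_{\C_+}$ is bounded near $E>0$, then $\rho$ is absolutely continuous near $E$, and
\begin{equation}\label{eq:density}
\pi Ef(E)=\lim_{\C_+\ni z\to E}\im g(z)\quad\text{whenever this limit exists.}
\end{equation}

\begin{theorem}[\cite{Biane1998}; Theorem 3.3 of \cite{BB2007}]\label{thm:subor}
There are analytic maps $\Omega_1,\Omega_2:\C_+\to\C_+$ such that, for all $z\in\C_+$,
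\[
g_1(\Omega_1(z))=g_2(\Omega_2(z))=g(z),\qquad g(z)\,\Omega_1(z)\Omega_2(z)=z\,(g(z)-1).
\]
\end{theorem}

The references use the transform $\eta_\mu(1/z)=g_\mu(z)/(g_\mu(z)-1)$ and state the equations as $\eta_\rho(w)=\eta_{\mu_j}(\omega_j(w))=\omega_1(w)\omega_2(w)/w$. The form above follows by setting $\Omega_j(z)=1/\omega_j(1/z)$, as in \cite{Ji}.

\begin{definition}
A \emph{solution} is a quadruple $(z,\gamma,\omega_1,\omega_2)\in\C^4$ with $\omega_j\notin\supp\mu_j\cup\{0\}$ and
\begin{equation}\label{eq:system}
g_1(\omega_1)=g_2(\omega_2)=\gamma,\qquad\gamma\,\omega_1\omega_2=z(\gamma-1).
\end{equation}
To a solution we attach
\[
Y_j=\frac{X_j}{X_j-\omega_j},\qquad V_j=\Var Y_j,\qquad Q=\gamma(\gamma-1).
\]
It is \emph{admissible} if $\im\omega_1\ge0$, $\im\omega_2\ge0$, and
\begin{equation}\label{eq:key}
V_1V_2\le|Q|^2 .
\end{equation}
For $z\in\C_+$ we write $s(z)$ for the solution $(z,g(z),\Omega_1(z),\Omega_2(z))$.
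\end{definition}

The variable $Y_j$ is bounded and has mean $\gamma$. It is an injective function of $X_j$, so $V_j>0$. If admissible solutions converge in $\C^4$ and the limit has $\omega_j\notin\supp\mu_j\cup\{0\}$ for both $j$, then the $Y_j$ converge uniformly, and the limit is an admissible solution.

\begin{lemma}\label{lem:identity}
Let $(z,\gamma,\omega_1,\omega_2)$ and $(\wt z,\wt\gamma,\wt\omega_1,\wt\omega_2)$ be solutions, and put
\[
C_j=\E[(Y_j-\gamma)(\wt Y_j-\wt\gamma)],\qquad
J_j=\E\Big[\frac{X_j}{(X_j-\omega_j)(X_j-\wt\omega_j)}\Big].
\]
Then
\begin{equation}\label{eq:identity}
(z-\wt z)(\gamma-1)(\wt\gamma-1)J_1J_2=(\gamma-\wt\gamma)(Q\wt Q-C_1C_2).
\end{equation}
\end{lemma}
\begin{proof}
Let $p=(\gamma-1)\wt\gamma$ and $q=\gamma(\wt\gamma-1)$. Since $Y_j-1=\omega_j/(X_j-\omega_j)$, we have $\omega_jJ_j=\E[(Y_j-1)\wt Y_j]=C_j+p$. Hence, by \eqref{eq:system},
\[
z(\gamma-1)(\wt\gamma-1)J_1J_2=q\,\omega_1\omega_2J_1J_2=q(C_1+p)(C_2+p).
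\]
Exchanging the two solutions gives $\wt z(\gamma-1)(\wt\gamma-1)J_1J_2=p(C_1+q)(C_2+q)$. The difference of the right-hand sides is $(p-q)(pq-C_1C_2)$, where $p-q=\gamma-\wt\gamma$ and $pq=Q\wt Q$.
\end{proof}

\begin{lemma}\label{lem:adm}\
\begin{itemize}
\item[(i)] For every $z\in\C_+$, the solution $s(z)$ is admissible.
\item[(ii)] If $\supp\mu_1$ or $\supp\mu_2$ has at least three points, then two admissible solutions with the same $z$ have the same $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply \eqref{eq:identity} to $s(z)$ and its complex conjugate. Then $C_j=V_j$ and $J_j\ge0$, and
\[
\im z\,|\gamma-1|^2J_1J_2=\im\gamma\,(|Q|^2-V_1V_2).
\]
Since $\im\gamma>0$ by \eqref{eq:img}, inequality \eqref{eq:key} follows.

(ii) Say $\supp\mu_1$ has at least three points, and suppose that $z=\wt z$ but $\gamma\ne\wt\gamma$. By \eqref{eq:identity}, Cauchy--Schwarz, and \eqref{eq:key},
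\[
|Q\wt Q|^2=|C_1|^2|C_2|^2\le V_1\wt V_1\,V_2\wt V_2\le|Q\wt Q|^2 .
\]
All four variances are positive, so $|C_1|^2=V_1\wt V_1$. Thus $Y_1-\gamma$ is almost surely a nonzero multiple of the conjugate of $\wt Y_1-\wt\gamma$. This is an equality of two M\"obius functions of $x$ on $\supp\mu_1$. They therefore coincide, and so do their poles: $\omega_1$ is the conjugate of $\wt\omega_1$. Both points have nonnegative imaginary part, so $\omega_1=\wt\omega_1$ and $\gamma=\wt\gamma$, a contradiction.
\end{proof}

\section{Main results}\label{sec:results}

The exceptional points of $\rho$ in $(0,\infty)$ are governed by the set
\[
A=\{u_1u_2:\ u_1,u_2\in(0,\infty),\ \mu_1(\{u_1\})+\mu_2(\{u_2\})\ge1\}.
\]
It is finite: the largest atom of each measure has mass less than $1$, so the masses that occur are bounded below. Our first result contains \cite[Theorem 3.1 (iii)]{Ji}, and we prove it at once.

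\begin{theorem}\label{thm:lebesgue}
The function $g$ is bounded on $\C_+$ outside any neighborhood of $A$. In particular, it is bounded on $\C_+$ if $A=\emptyset$, and $\rho$ never has a singular continuous part.
\end{theorem}
\begin{proof}
Let $z_n\in\C_+$ satisfy $|g(z_n)|\to\infty$. We show that a subsequence converges to a point of $A$. Consider the solutions $s(z_n)$, with $n$ suppressed from the notation. Along a subsequence,
\[
\omega_j\to u_j\in\wh\C,\qquad |\gamma|^2/\E|Y_j|^2\to p_j\in[0,1].
\]
Dividing \eqref{eq:key} by $\E|Y_1|^2\,\E|Y_2|^2$ and letting $n\to\infty$ gives $(1-p_1)(1-p_2)\le p_1p_2$, that is, $p_1+p_2\ge1$.

Let $B$ be an open neighborhood of $u_j$ in $\wh\C$. For large $n$, $|Y_j|$ is bounded by a constant $c_B$ when $X_j\notin B$, and $Y_j=0$ when $X_j=0$. By Cauchy--Schwarz,
\[
|\gamma|\le c_B+\mu_j\big(B\cap(0,\infty)\big)^{1/2}\big(\E|Y_j|^2\big)^{1/2}.
\]
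As $\E|Y_j|^2\ge|\gamma|^2\to\infty$, shrinking $B$ yields $p_j\le\mu_j(\{u_j\}\cap(0,\infty))<1$. Together with $p_1+p_2\geq1$, this forces $p_1,p_2>0$. Hence $u_1,u_2\in(0,\infty)$ and $\mu_1(\{u_1\})+\mu_2(\{u_2\})\ge1$. Finally, $z_n=\omega_1\omega_2\gamma/(\gamma-1)\to u_1u_2\in A$.

It follows that the singular part of $\rho$ is carried by the finite set $A\cup\{0\}$.
\end{proof}

The second result is \cite[Theorem 3.2]{Ji}, without the assumption made there that the transforms of $\mu_1$ and $\mu_2$ have unrestricted limits at $0$ and $\infty$. See also \cite[Appendix A]{AHK} on this question.

\begin{theorem}\label{thm:bound}
The density $f$ is continuous on $(0,\infty)\setminus A$. If $A=\emptyset$, then $\sup_{x>0}xf(x)<\infty$.
\end{theorem}

We now state the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\supp\mu_j=[a_j,b_j]$ with $0<a_j<b_j<\infty$, that $A=\emptyset$, and that
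\begin{equation}\label{eq:div}
\int\frac{\dd\mu_j(x)}{|x-u|^2}=\infty\qquad\text{for all }u\in[a_j,b_j],\quad j=1,2.
\end{equation}
Then $\rho$ is absolutely continuous, its support is a compact interval $[E_-,E_+]\subset(0,\infty)$, and there is a continuous function $h:[E_-,E_+]\to(0,\infty)$ such that
\[
f(x)=h(x)\sqrt{x-E_-}\sqrt{E_+-x},\qquad x\in[E_-,E_+].
\]
In particular, $\mathfrak b^{-1}\le f(x)/\sqrt{(x-E_-)(E_+-x)}\le\mathfrak b$ on $(E_-,E_+)$ for some $\mathfrak b>1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.3]{Ji}. There, $\mu_j$ has mean one and a density comparable almost everywhere to $(x-a_j)^{t_j^-}(b_j-x)^{t_j^+}$ on $[a_j,b_j]$, with $t_j^\pm\in(-1,1)$. Such measures have no atoms, so $A=\emptyset$. Their densities are bounded below by a positive multiple of $(x-a_j)(b_j-x)$, which gives \eqref{eq:div}. The exponent $1$ is thus allowed as well. That the power laws matter only through a divergence condition was already noted in \cite[Remark 5.1]{Ji}.
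\end{remark}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

By Theorem~\ref{thm:lebesgue} and \eqref{eq:density}, it suffices to show that $\im g$ has a limit at every $E\in(0,\infty)\setminus A$, since such boundary limits form a continuous function. The set of limit points of $g$ at $E$,
\[
K=\bigcap_{r>0}\ol{g(\{z\in\C_+:|z-E|<r\})},
\]
is a nonempty compact connected subset of $\C_+\cup\R$. We show that $K$ is a single point or lies in $\R$.

Suppose first that both supports have two points. Then $g_1$ and $g_2$ are nonconstant rational functions, so $\Omega_1$, $\Omega_2$, and $z$ are algebraic over $\C(g)$. Thus $P(z,g(z))=0$ for a nonzero polynomial $P$, which we may take not divisible by $z-E$. Then $K$ lies in the finite zero set of $P(E,\cdot)$, so it is a point.

In the remaining case, let $\gamma_0\in K\cap\C_+$, and choose $z_n\to E$ with $g(z_n)\to\gamma_0$ and $\Omega_j(z_n)\to u_j\in\wh\C$. We claim that if $V_j$ is bounded along $s(z_n)$, then $u_j\in\C_+$. Otherwise $u_j\in\R\cup\{\infty\}$, and $\im Y_j\to0$ outside the event $\{X_j=u_j>0\}$. On that event $|Y_j|\to\infty$, so it is null, because $Y_j$ is bounded in $L^2$. Uniform integrability then gives $\im\gamma_0=\lim\E[\im Y_j]=0$, which proves the claim.

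By \eqref{eq:key}, one of the variances, say $V_1$, is bounded along a subsequence. Then $u_1\in\C_+$, so $V_1$ has a positive limit. By \eqref{eq:key} again $V_2$ is bounded, and $u_2\in\C_+$. Therefore $(E,\gamma_0,u_1,u_2)$ is an admissible solution. By Lemma~\ref{lem:adm} (ii), $K\cap\C_+$ has at most one point, and the connectedness of $K$ finishes the proof.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume the hypotheses of Theorem~\ref{thm:main}. The function $g_j$ is analytic on $\wh\C\setminus[a_j,b_j]$, with $g_j(0)=1$ and $g_j(\infty)=0$. By \eqref{eq:img}, it is nonreal on $\C\setminus\R$, and $g_j'>0$ on $\R\setminus[a_j,b_j]$. It maps $(-\infty,0)$ onto $(0,1)$, $(0,a_j)$ onto an interval with left endpoint $1$, and $(b_j,\infty)$ onto an interval with right endpoint $0$. Consequently,
\begin{equation}\label{eq:once}
g_j\text{ takes each real value at most once on }\wh\C\setminus[a_j,b_j].
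\end{equation}

\subsection{Stability bounds}

\begin{proposition}\label{prop:stab}
If $z_n\in\C_+$ and $z_n\to E\in(0,\infty)$, then a subsequence of $s(z_n)$ converges to an admissible solution. Moreover, $g|_{\C_+}$ extends continuously to $\C_+\cup(0,\infty)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:lebesgue}, $g$ is bounded. Passing to a subsequence, we may assume that $\gamma\to\gamma_0\in\C$ and $\omega_j\to u_j\in\wh\C$ along $s(z_n)$. We must show that $u_j\notin[a_j,b_j]\cup\{0,\infty\}$.

If $u_j\in[a_j,b_j]$, then Fatou's lemma and \eqref{eq:div} give $\E|Y_j|^2\to\infty$, so $V_j\to\infty$. If $u_j\notin[a_j,b_j]$, let $d_j=\dist(\omega_j,[a_j,b_j])$ and let $X_j'$ be an independent copy of $X_j$. Then
\[
V_j=\frac12\,\E\frac{|\omega_j|^2(X_j-X_j')^2}{|X_j-\omega_j|^2|X_j'-\omega_j|^2}\ge\frac{|\omega_j|^2\Var X_j}{(b_j+|\omega_j|)^4},
\qquad
|Q|=|\E Y_j|\,|\E Y_j-1|\le\frac{b_j|\omega_j|}{d_j^2},
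\]
and $d_j/(b_j+|\omega_j|)$ has a positive limit, even if $u_j=\infty$. In either case there is $c>0$ such that $V_j\ge c|Q|^2$ for large $n$. This holds for both $j$, so \eqref{eq:key} gives $V_1,V_2\le1/c$. The first case is therefore impossible, and $g_1(u_1)=g_2(u_2)=\gamma_0$.

If one $u_j$ is $0$, then $\gamma_0=1$ and both are $0$, by \eqref{eq:once}. If one is $\infty$, then $\gamma_0=0$ and both are $\infty$. In these two cases we would have, respectively,
\[
z_n=\frac{\gamma\,\omega_2}{m_{\mu_1}(\omega_1)}\to0,\qquad
z_n=\frac{\omega_1g_1(\omega_1)}{\gamma-1}\,\omega_2\to\infty,
\]
because $m_{\mu_1}(0)>0$ and $\omega g_1(\omega)\to-\E X_1\neq0$ as $\omega\to\infty$. Both contradict $z_n\to E$, and the first assertion follows.

By Lemma~\ref{lem:adm} (ii), $\gamma_0$ depends only on $E$. Thus $g$ has a limit at every $E>0$, which proves the second assertion.
\end{proof}

\subsection{The inverse function}

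Consider the open intervals
\[
\Gamma_-=g_1((0,a_1))\cap g_2((0,a_2))\subset(1,\infty),\qquad
\Gamma_+=g_1((b_1,\infty))\cap g_2((b_2,\infty))\subset(-\infty,0).
\]
On $\Gamma=\Gamma_-\cup\Gamma_+$, the inverse $\chi_j$ of $g_j$ is positive and real analytic, and so is
\[
\Phi(\gamma)=\frac{\gamma}{\gamma-1}\,\chi_1(\gamma)\chi_2(\gamma).
\]
We use the same symbols for their holomorphic extensions near a point of $\Gamma$.

\begin{lemma}\label{lem:crit}
The function $\Phi$ has at most two critical points in $\Gamma$, and $\Phi''\ne0$ at each of them.
\end{lemma}
\begin{proof}
Fix $j$, and for $\gamma\in\Gamma$ put
\[
\omega=\chi_j(\gamma),\qquad Y=\frac{X_j}{X_j-\omega},\qquad W=Y-1,\qquad N=\E[YW]=\omega g_j'(\omega)>0.
\]
Then $\chi_j'/\chi_j=1/N$ and $\dd Y/\dd\gamma=\dd W/\dd\gamma=YW/N$. Let $R_j=\gamma(\gamma-1)/N>0$. Logarithmic differentiation of $\Phi$ and of $R_j$ gives
\begin{gather}
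\gamma(\gamma-1)\frac{\Phi'}{\Phi}=R_1+R_2-1,\label{eq:Phi}\\
\frac{R_j'}{R_j}=\Big(\frac1{\E W}-\frac{\E[Y^2W]}{N^2}\Big)+\Big(\frac1{\E Y}-\frac{\E[YW^2]}{N^2}\Big).\label{eq:R}
\end{gather}
The variables $Y$ and $W$ are nonconstant, both positive on $\Gamma_-$, and both negative on $\Gamma_+$. By Cauchy--Schwarz,
\[
N^2<\E W\cdot\E[Y^2W],\qquad N^2<\E Y\cdot\E[YW^2].
\]
Hence both brackets in \eqref{eq:R} are negative on $\Gamma_-$ and positive on $\Gamma_+$. So $R_1+R_2-1$ has nonvanishing derivative on each of the two intervals. It has at most one zero in each, and that zero is simple. Now use \eqref{eq:Phi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $a_1\le x\le b_1$ and $a_2\le y\le b_2$ as operators, then $a_1a_2\le x^{1/2}yx^{1/2}\le b_1b_2$. Hence $\supp\rho\subset[a_1a_2,b_1b_2]$. By Proposition~\ref{prop:stab} and \eqref{eq:density}, $\rho$ is absolutely continuous with the continuous density $f(x)=\im g(x)/(\pi x)$, $x>0$. Thus $U=\{x>0:f(x)>0\}$ is a nonempty open subset of $[a_1a_2,b_1b_2]$.

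Let $E$ be a boundary point of $U$, so that $\gamma_0=g(E)$ is real. By Proposition~\ref{prop:stab} and \eqref{eq:once}, $\Omega_j(z)$ converges as $z\to E$ to the unique point $u_j\in\R\setminus([a_j,b_j]\cup\{0\})$ with $g_j(u_j)=\gamma_0$. If one $u_j$ were negative, then $\gamma_0\in(0,1)$ and both would be negative, contradicting $\gamma_0u_1u_2=E(\gamma_0-1)$. Hence $\gamma_0\in\Gamma$ and $u_j=\chi_j(\gamma_0)$. As $g_j$ is injective near $u_j$, we have $\Omega_j(z)=\chi_j(g(z))$ for $z\in\C_+$ near $E$. By Theorem~\ref{thm:subor} and continuity,
\begin{equation}\label{eq:inverse}
\Phi(g(x))=x\qquad\text{for all real }x\text{ near }E.
\end{equation}

If $\Phi'(\gamma_0)\ne0$, then $\Phi$ has a local inverse that is real on the real line. By \eqref{eq:inverse}, $f$ would vanish near $E$, which is impossible for $E\in\partial U$. So $\gamma_0$ is a critical point of $\Phi$, and $E=\Phi(\gamma_0)$. By Lemma~\ref{lem:crit}, $U$ has at most two boundary points. It is therefore an interval $(E_-,E_+)$, and $\supp\rho=[E_-,E_+]$.

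It remains to find the decay at $E=E_\pm$. By Lemma~\ref{lem:crit}, $c=\Phi''(\gamma_0)/2$ is real and nonzero. Near $\gamma_0$ we can then write $\Phi(\gamma)=E+c\,\phi(\gamma)^2$, where $\phi$ is holomorphic and real on the real line, with $\phi(\gamma_0)=0$ and $\phi'(\gamma_0)=1$. Let $x\in U$ be close to $E$. Since $g(x)$ is not real, neither is $\phi(g(x))$, while its square $(x-E)/c$ is real by \eqref{eq:inverse}. Thus $\phi(g(x))$ is purely imaginary. Inverting $\phi$ and using $\im g(x)>0$, we obtain
\[
g(x)=\gamma_0+\ii\sqrt{|x-E|/|c|}+O(|x-E|),
\qquad\text{so}\qquad
\lim_{U\ni x\to E}\frac{f(x)}{\sqrt{|x-E|}}=\frac{1}{\pi E\sqrt{|c|}}.
\]
The function $h(x)=f(x)/\sqrt{(x-E_-)(E_+-x)}$ is thus continuous and positive on $(E_-,E_+)$, with finite positive limits at both ends. Since $f(E_\pm)=0$, the theorem is proved.\qed

\end{document}
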